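\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\title[The largest Ext-groups of Weyl modules]{The largest Ext-groups between Weyl modules for $GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $\mathbb{F}$ is an algebraically closed field whose characteristic is a prime $p$. Extensions between Weyl modules for $GL_2(\mathbb{F})$ and $SL_2(\mathbb{F})$ are known explicitly in degrees up to three \cite{E,CE,LNZ}. In any degree they can be computed from Parker's recursions \cite{AP}, or from the basis of the extension algebra found by Miemietz and Turner \cite{MT}. This paper determines how large they can be. Write $\Delta_m$ for the $m$th Weyl module of a block, and put
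\[
X_m(k):=\sup_{\ell}\dim\Ext^k(\Delta_m,\Delta_\ell),\qquad X(k):=\sup_m X_m(k).
\]
Baier, Lamzin and Miemietz \cite[Theorems 46 and 50]{BLM} showed that, for $k\ge 10$ and a constant $C_1>0$,
\begin{equation}\label{old}
C_1\frac{k^{\log_{p+1}(k)/2-6}}{\Gamma(\log_{p+1}(k)+1)}\le X_m(k)\le X(k)\le (k+4)^3\left(32\log_p(k+1)+96\right)^k .
\end{equation}

More is known when $m$ is fixed. Let $\varphi=(1+\sqrt5)/2$, and let $F_k$ be the Fibonacci numbers, with $F_1=F_2=1$. Following Stewart's work on simple modules \cite{S}, Erdmann, Hannabuss and Parker \cite{EHP} gave lower bounds for $X_1(k)$, of order $\varphi^k/\sqrt{k}$ for odd $p$ and $(1.794\ldots)^k$ for $p=2$. For odd $p$, Lux, Ngo and Zhang \cite{LNZ} determined $X_1(k)$ in the range $k\le 2p-3$ and gave an exponential upper bound for $X_m(k)$ which depends on $m$. Benzel, Conner, Ngo and Pham \cite{BCNP} obtained $X_1(k)\le F_{2k}$ for $p=2,3$. They also stated that $X_1(k)\le F_{k+1}$ for $p\ge5$, recorded the search for a sharp bound in large degree as an open problem, and conjectured that $X(k)\le F_{k+1}$ for $p\ge3$.

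We give exact formulas for $X(k)$ and $X_m(k)$, valid for all $p$, $k$ and $m$ (Theorems \ref{exactX} and \ref{exactXm}). They involve an explicit power series $T=z+z^2+z^{2p-1}+\cdots$, which is a weighted count of the partitions of $1$ into powers of $1/p$. For instance,
\[
X(k)=\max_{0\le j\le k}\,[z^k]\,T^j\Big(1+\frac{z}{1-T}\Big).
\]
Define $\rho=\rho_p>1$ by $T(1/\rho)=1$. In Theorems \ref{asX} and \ref{asXm} we replace \eqref{old} by
\[
X(k)\le\rho^k,\qquad X(k)=\frac{\rho^k}{T'(1/\rho)}+O(\eta^k),\qquad X_m(k)\sim c_m\frac{\rho^k}{\sqrt k},
\]
where the inequality holds for all $k$, $\eta<\rho$, and $c_m>0$ is explicit. Numerically, $\rho_2\approx2.281$, $\rho_3\approx1.783$ and $\rho_5\approx1.641$. The numbers $\rho_p$ tend to $\varphi$ but always exceed it. Hence the conjecture of \cite{BCNP} fails for every $p$, and so does the bound stated there for $p\ge5$; Remark \ref{gap} locates the gap in its proof.

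Our only input from representation theory is the dimension formula of \cite{BLM}. We depart from that paper by comparing whole Poincar\'e polynomials coefficientwise, instead of estimating one degree at a time. Each unit in a $p$-adic digit sum then contributes at most a factor $T$, with equality when the non-zero digits are ones lying far apart. Widely spaced digits were already used for lower bounds in \cite[Section 5]{EHP}. For ordered sums of powers, the reduction of a maximum to powers of a single series, and its analysis by a local limit theorem, go back to Molteni \cite{Mo} and Krenn and Wagner \cite{KW}.

The paper is arranged as follows. Section \ref{setup} recalls the dimension formula, and Section \ref{reduction} rewrites it in terms of a weighted partition function $a(n)$. Section \ref{invest} compares $a(n)$ with the powers of $T$ and studies their coefficients. Section \ref{exact} derives the exact formulas, and Section \ref{growth} the asymptotic ones. Section \ref{calc} explains how to evaluate them and lists some values.

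\section{Algebraic background}\label{setup}

As in \cite{BLM}, we number the Weyl modules of a block of polynomial representations of $GL_2(\mathbb{F})$ by increasing highest weight. The dimension of $\Ext^k(\Delta_m,\Delta_\ell)$ depends only on $p,k,m,\ell$, and it vanishes for $\ell<m$. One may equally take $\Delta_m$ to be the $m$th Weyl module in the principal block of $SL_2(\mathbb{F})$. Thus $X(k)$ is the largest dimension of $\Ext^k$ between any two Weyl modules for either group, and $X_1(k)$ is the largest dimension of $H^k(SL_2,\Delta)$ for a Weyl module $\Delta$. We set
\[
E_{m,\ell}:=\sum_{k\ge0}\dim\Ext^k(\Delta_m,\Delta_\ell)\,z^k .
\]

\begin{definition}\label{Adef}
Let $q\ge2$ and $1\le m,\ell\le p^q$. Write
\[
m-1=\sum_{g=1}^q(s_g-1)p^{q-g},\qquad \ell-1=\sum_{g=1}^q(t_g-1)p^{q-g}
\]
with $1\le s_g,t_g\le p$. Put $w_g:=t_g-s_g$ and $W_g:=\sum_{f=1}^g w_fp^{g-f}$. For $1\le h\le q$, let $A_{h,k}$ be the number of $(u_1,\dots,u_h,c_1,\dots,c_h)\in\{0,1\}^h\times\ZZ^h$ such that $\sum_{g=1}^h((p-1)c_g+w_g-u_g)=k$ and, for $1\le g\le h$,
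\[
c_g\equiv W_{g-1}\bmod 2,\qquad (2u_g-w_g)/p\le c_g\le pc_{g-1}+w_{g-1}-2u_{g-1}.
\]
Here $u_0=w_0=c_0=W_0=0$.
\end{definition}

The integer called $W_g$ in \cite{BLM} differs from ours, but it has the same parity, and only its parity is used there. The next statement is \cite[Proposition 14]{BLM}, which is deduced from the basis in \cite{MT}. We omit a term which vanishes when $w_1=0$.

\begin{proposition}\label{BLMformula}
If $w_1=0$, then
\[
\dim\Ext^k(\Delta_m,\Delta_\ell)=A_{q,k}+\sum_{h\in I}A_{h,k}+\sum_{h\in J}A_{h,k},
\]
where $I,J\subseteq\{1,\dots,q-1\}$ are given by
\begin{align*}
I&:=\{h:\ W_h\text{ even},\ w_{h+1}=1,\ s_g+t_g=p+1\text{ for all }g\ge h+2\},\\
J&:=\{h:\ W_h\text{ odd},\ s_{h+1}\ne p,\ s_g+t_g=p+1\text{ for all }g\ge h+1\}.
\end{align*}
\end{proposition}

\section{Reduction to a weighted partition function}\label{reduction}

The following conventions remain in force for the rest of the paper.

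\begin{notation}\leavevmode
\begin{itemize}
\item For an integer $n\ge0$, $\nu_i(n)$ is the digit of $p^i$ in $n$, $\sigma(n)$ is the sum of the digits, and $n_r:=\lfloor n/p^r\rfloor$. The $p$-adic valuation is denoted by $v_p$.
\item $\cR(n):=\{0\}\cup\{r\ge1:\nu_{r-1}(n)\ne0\}$.
\item $[z^k]f$ is the coefficient of $z^k$ in a power series $f$, and $f\preceq g$ means that $[z^k]f\le[z^k]g$ for all $k$.
\item Implied constants may depend on $p$ unless we say otherwise.
\end{itemize}
\end{notation}

\begin{definition}
A partition of $n\ge0$ will always mean a partition into powers of $p$. If the part $p^i$ occurs $e_i$ times, then its length is $\sum_ie_i$ and its weight is $\prod_i\omega(e_i)$, where
\[
\omega(0):=1,\qquad \omega(e):=z^{2e-1}+z^{2e}\quad\text{for } e\ge1 .
\]
Let $a(n)\in\ZZ[z]$ be the sum of the weights of all partitions of $n$, and let $a(n;x)$ be its value at $z=x$.
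\end{definition}

For example, $a(0)=1$ and $a(p)=z+z^2+z^{2p-1}+z^{2p}$. The next lemma is a variant of \cite[Theorem 26]{BLM} in which the variables $u_g$ are absorbed into the weight.

\begin{lemma}\label{Alemma}
If $W_h=2n+\epsilon$ with $n\ge0$ and $\epsilon\in\{0,1\}$, then $\sum_kA_{h,k}z^k=z^\epsilon a(n)$.
\end{lemma}

\begin{proof}
Put $x_g:=pc_g+w_g-2u_g$, so that $x_0=0$. The inequalities in Definition \ref{Adef} say that $x_g\ge0$ and $c_g\le x_{g-1}$. If $c_g\equiv W_{g-1}\bmod 2$, then $x_g\equiv W_g\bmod 2$. By induction, the congruences in Definition \ref{Adef} are therefore jointly equivalent to the congruences $c_g\equiv x_{g-1}\bmod2$. So we may replace the $c_g$ by integers $b_g\ge0$, where $c_g=x_{g-1}-2b_g$. Then
\[
x_g=px_{g-1}+w_g-2(u_g+pb_g),\qquad (p-1)c_g+w_g-u_g=x_g-x_{g-1}+u_g+2b_g,
\]
and hence
\[
x_h=W_h-2\sum_{g=1}^h(u_g+pb_g)p^{h-g},\qquad k=x_h+\sum_{g=1}^h(u_g+2b_g).
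\]
As $w_g\le p-1$, the inequality $x_{g-1}<0$ implies $x_g<0$. The conditions $x_g\ge0$ thus reduce to $x_h\ge0$, that is, to $x_h=2b_{h+1}+\epsilon$ for an integer $b_{h+1}\ge0$. Since $W_h<p^h$, this forces $b_1=0$. Consequently $A_{h,k}$ counts the solutions of
\[
n=\sum_{g=1}^h(u_g+b_{g+1})p^{h-g},\qquad k=\epsilon+\sum_{g=1}^h(u_g+2b_{g+1}).
\]
Every partition of $n$ has parts smaller than $p^h$. Moreover, the sum of $z^{u+2b}$ over $u\in\{0,1\}$ and $b\ge0$ with $u+b=e$ is $\omega(e)$. This gives the claim.
\end{proof}

We can now write down $E_{m,\ell}$. For $m=1$, partition formulas of this kind appear in \cite[Corollary 3.2.2]{EHP} and \cite[Theorem 4.2]{LNZ}.

\begin{theorem}\label{poincare}
Let $m\ge1$, $n\ge0$ and $R:=v_p(m+n)$. Then $E_{m,m+2n}=a(n)$, and
\begin{equation}\label{odd}
E_{m,m+2n+1}=z\sum_{r\in\cR(n),\ r\le R}a(n_r)+\begin{cases}a(n_{R+1})&\text{if }\nu_R(n)=0,\\0&\text{otherwise.}\end{cases}
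\end{equation}
\end{theorem}

\begin{proof}
Let $\ell\ge m$, and choose $q$ with $\ell\le p^{q-2}$, so that $w_1=0$. Put $M:=m-1$, $L:=\ell-1$ and $V_r:=L_r-M_r=W_{q-r}\ge0$. Note that
\begin{equation}\label{Vrec}
V_r=pV_{r+1}+\nu_r(L)-\nu_r(M).
\end{equation}
Call $r\ge0$ \emph{good} if $V_r$ is odd and $\nu_i(M)+\nu_i(L)=p-1$ for all $i<r$. The second condition means that $p^r$ divides $M+L+1$, and the quotient is then $M_r+L_r+1$. Hence $r$ is good if and only if $2p^r\mid M+L+1$. For $1\le r\le q-1$, the definitions and \eqref{Vrec} give
\begin{align*}
q-r\in J&\iff r\text{ is good and }\nu_{r-1}(L)\ne0,\\
q-r\in I&\iff r-1\text{ is good, }V_r\text{ is even and }\nu_{r-1}(L)-\nu_{r-1}(M)=1.
\end{align*}

If $\ell=m+2n$, then $M+L+1$ is odd and $I=J=\emptyset$. Proposition \ref{BLMformula} and Lemma \ref{Alemma} give $E_{m,\ell}=a(n)$.

Now let $\ell=m+2n+1$. Then $M+L+1=2(m+n)$, so the good numbers are $0,\dots,R$, and $R\le q-2$. From $n=L-(m+n)$ we obtain $\nu_i(n)=\nu_i(L)$ for $i<R$, and
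\[
n_r=L_r-\tfrac12(M_r+L_r+1)=\tfrac12(V_r-1)\quad\text{for }r\le R.
\]
By Lemma \ref{Alemma}, the indices $h=q$ and $h\in J$ therefore contribute the first term of \eqref{odd}.

It remains to determine $I$. Suppose that $q-r\in I$. Then $r-1$ is good and $r$ is not, so $r=R+1$. Now \eqref{Vrec} gives $n_R=p\cdot V_{R+1}/2$, and so $\nu_R(n)=0$. Conversely, suppose that $\nu_R(n)=0$. Then $V_R=2pn_{R+1}+1$, so $\nu_R(L)-\nu_R(M)$ equals $1$ or $1-p$. In the second case $\nu_R(L)=0$, $\nu_R(M)=p-1$ and $V_{R+1}=2n_{R+1}+1$, which would make $R+1$ good. Hence the first case holds, $V_{R+1}=2n_{R+1}$, and $I=\{q-R-1\}$. This index contributes $a(n_{R+1})$.
\end{proof}

\section{Investigation of $a(n)$}\label{invest}

\subsection{The series $T$}
We first examine what happens when the largest power of $p$ is split off from $n$.

\begin{lemma}\label{split}
Let $N,k,n$ be non-negative integers.
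\begin{enumerate}[$($i$)$]
\item If $p^N+n<p^{N+1}$, then $a(p^N+n)\preceq a(p^N)a(n)$.
\item If $N\ge k$ and $n<p^{N-k}$, then $a(p^N+n)\equiv a(p^N)a(n)\bmod z^{k+1}$.
\item We have $a(p^N)\preceq a(p^{N+1})$ and $a(p^N)\equiv a(p^{N+1})\bmod z^{N+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Add up the parts of a partition of $p^N+n$ in decreasing order. Each part divides both $p^N$ and the sum of the preceding parts, so the partial sums cannot jump over $p^N$. Hence every partition of $p^N+n$ is the union of a partition of $p^N$ and a partition of $n$. The claim follows because $\omega(e+e')\preceq\omega(e)\omega(e')$ for all $e,e'\ge0$.

(ii) The weight of a partition of length $l$ is divisible by $z^l$, so partitions of length greater than $k$ may be ignored. A partition of any integer $x$ has length at least $\sigma(x)$. Therefore a partition of $p^N$ containing the part $p^i$ has length at least
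\begin{equation}\label{length}
1+\sigma(p^N-p^i)\ge1+N-i .
\end{equation}
If its length is at most $k$, all its parts thus exceed $p^{N-k}$, whereas all parts of a partition of $n$ are smaller than $p^{N-k}$. On pairs of total length at most $k$, the union map in (i) is consequently injective and multiplies weights.

(iii) Multiplication by $p$ preserves weights, and it identifies the partitions of $p^N$ with those partitions of $p^{N+1}$ which have no part $1$. By \eqref{length}, the other partitions of $p^{N+1}$ have length at least $N+2$.
\end{proof}

Part (iii) allows the following definition.

\begin{definition}
Let $T:=\lim_{N\to\infty}a(p^N)\in\ZZ[[z]]$. For $j\ge0$ and $k\in\ZZ$, put $\tau_{j,k}:=[z^k]T^j$.
\end{definition}

Since $z$ divides $T$, we have $\tau_{j,k}=0$ for $j>k$.

\begin{proposition}\label{compare}
Let $n,n',R,s,k$ be non-negative integers.
\begin{enumerate}[$($i$)$]
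\item If $n<p^R$, then $a(p^Rn'+n)\preceq T^{\sigma(n')}a(n)$. In particular, $a(n')\preceq T^{\sigma(n')}$.
\item If $N\ge k$, $n<p^{N-k}$ and $K>k$, then
\[
a\Big(n+\sum_{i=0}^{s-1}p^{N+iK}\Big)\equiv T^sa(n)\bmod z^{k+1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), subtract the largest possible power of $p$ a total of $\sigma(n')$ times, using parts (i) and (iii) of Lemma \ref{split}. For (ii), do so $s$ times, using parts (ii) and (iii).
\end{proof}

\begin{remark}
The same proofs apply with $z^e$ in place of $\omega(e)$. The function $Z_p(d)$ estimated in \cite{BLM} is the largest number of partitions of length $d$ that an integer can have. It therefore equals $\max_s[z^d]Q^s$, where $Q$ counts the partitions of $1$ into powers of $1/p$ by length.
\end{remark}

\subsection{The number $\rho$}
Dividing all parts by $p^N$, we see that $T$ is the sum of $\prod_i\omega(e_i)$ over the finitely supported sequences $(e_i)_{i\ge0}$ of non-negative integers with $\sum_ie_ip^{-i}=1$. We use the standard encoding of these sequences (see \cite{FP,ElHP}). Leave aside $(1,0,0,\dots)$, let $h\ge1$ be the last index with $e_h\ne0$, and put $b_i:=\sum_{j\ge i}e_jp^{i-1-j}$. This gives a bijection onto the integer sequences $b=(b_1,\dots,b_h)$ with
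\[
h\ge1,\qquad b_1=1,\qquad 1\le b_{i+1}\le pb_i\quad(1\le i<h).
\]
Its inverse is $e_i=pb_i-b_{i+1}$, where $b_{h+1}=0$, and so $\sum_ie_i=1+(p-1)\sum_ib_i$. Put
\[
y:=z^{2p-2},\qquad\kappa:=1+z^{-1},\qquad d(b):=\sharp\{i<h:b_{i+1}<pb_i\}.
\]
Since $\omega(e)=\kappa z^{2e}$ for $e\ge1$, we obtain
\begin{equation}\label{TG}
T=(z+z^2)(1+G),\qquad G:=\sum_b\kappa^{d(b)}y^{b_1+\dots+b_h}.
\end{equation}
In particular, $T\equiv z+z^2+z^{2p-1}\bmod z^{2p}$.

\begin{lemma}\label{root}
There is a $\zeta\in(0,1)$ with $1<T(\zeta)<\infty$, and hence a unique $\theta\in(0,\zeta)$ with $T(\theta)=1$. The number $\rho=\rho_p:=1/\theta$ satisfies $\varphi<\rho<5/2$. Moreover, $\rho_p=\varphi+O(\varphi^{-2p})$ with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $0<z<1$. Using $d(b)\le h-1$ and dropping the conditions $b_{i+1}\le pb_i$, we find
\begin{equation}\label{Gbound}
G\le y\sum_{h\ge1}\Big(\frac{\kappa y}{1-y}\Big)^{h-1}.
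\end{equation}
This is finite if $z^{2p-3}+2z^{2p-2}<1$. For $p\ge3$ we may therefore take $\zeta=2/3$. For $p=2$ we have convergence for $z<1/2$. The sequences $(1,\dots,1)$ give $G\ge y/(1-\kappa y)$, and the right-hand side tends to $1$ as $z\to1/2$. So any $\zeta$ slightly below $1/2$ will do.

As $G(\theta)>0$, we have $\theta+\theta^2<1$, which means $\rho>\varphi$. At $z=2/5$ we have $y\le4/25$, so \eqref{Gbound} gives $G\le12/25$ and $T\le518/625<1$. Thus $\rho<5/2$. Finally, for $p\ge3$, \eqref{Gbound} gives $G(\theta)\le G(1/\varphi)=O(\varphi^{-2p})$. The last claim now follows from $\theta+\theta^2=1/(1+G(\theta))$.
\end{proof}

We fix $\zeta$, $\theta$ and $\rho$ from now on.

\subsection{Coefficients of the powers of $T$}
Let $S_j$ be the sum of $j$ independent random variables, each taking the value $i\ge1$ with probability $\theta^i[z^i]T$. Then
\begin{equation}\label{prob}
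\tau_{j,k}=\rho^k\,\PP(S_j=k).
\end{equation}
The mean and variance of $S_1$ are
\[
\mu:=\theta T'(\theta),\qquad\varsigma^2:=\theta^2T''(\theta)+\mu-\mu^2 .
\]
They are finite because $\theta<\zeta$, and $\varsigma>0$ because $S_1$ takes both values $1$ and $2$. We need three facts about the $\tau_{j,k}$, of which the first two are standard.

\begin{lemma}\label{renewal}
The numbers $U_k:=\sum_{j\ge0}\tau_{j,k}$ satisfy $U_k\le\rho^k$, and $U_k=\rho^k/\mu+O(\eta^k)$ for some $\eta\in(0,\rho)$.
\end{lemma}

\begin{proof}
For fixed $k$ the events $S_j=k$ are disjoint, which gives the inequality. Further, $\sum_kU_kz^k=1/(1-T)$ is meromorphic in $|z|<\zeta$. If $|z|\le\theta$ and $z\ne\theta$, then $\operatorname{Re}T(z)\le1-\theta+\operatorname{Re}z<1$. So $\theta$ is the only pole in some disc of radius larger than $\theta$. It is simple, with principal part $1/(\mu(1-\rho z))$, and Cauchy's estimate completes the proof.
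\end{proof}

\begin{lemma}\label{local}
Put $\Lambda:=\sqrt{\mu/(2\pi\varsigma^2)}$, and let $k\to\infty$.
\begin{enumerate}[$($i$)$]
\item If $j=k/\mu+O(1)$, then $\sqrt k\,\PP(S_j=k)\to\Lambda$.
\item We have $\sqrt k\,\max_j\PP(S_j=k)\to\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $S_1$ has finite variance and span $1$. The local limit theorem \cite[\S49]{GK} therefore states that
\[
\varsigma\sqrt{2\pi j}\;\PP(S_j=k)=\exp\Big(-\frac{(k-j\mu)^2}{2j\varsigma^2}\Big)+o(1)
\]
as $j\to\infty$, uniformly in $k$. This proves (i). For fixed $\varepsilon\in(0,1)$ and $j\ge(1-\varepsilon)k/\mu$, it also gives $\sqrt k\,\PP(S_j=k)\le\Lambda/\sqrt{1-\varepsilon}+o(1)$. For smaller $j$, Chebyshev's inequality gives $\PP(S_j=k)\le j\varsigma^2/(\varepsilon k)^2=O_\varepsilon(1/k)$. Together with (i), this proves (ii).
\end{proof}

\begin{lemma}\label{shift}
There is an $\eta\in(0,\rho)$ such that, uniformly in $j\ge0$,
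\[
\tau_{j,k}\le\sum_{0\le i<j}\tau_{i,k-1}+O(\eta^k).
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $T(\zeta)^\delta/\zeta<\rho$. If $j\le\delta k$, then $\tau_{j,k}\le(T(\zeta)^\delta/\zeta)^k$, which suffices. So let $j>\delta k$. Since $3\theta>1$, we can fix $\varepsilon\in(0,\theta/2)$ such that
\begin{equation}\label{eps}
\sum_{d=0}^2\frac{(\theta-2\varepsilon)^{2d+1}}{(\theta^2+2\varepsilon)^d}\ge1 .
\end{equation}
We may assume that $k$ is so large that $\varepsilon j\ge4$.

Take an alphabet with $[z^i]T$ letters of size $i$ for each $i$. It has exactly one letter of size $1$ and one of size $2$, and $\tau_{j,k}$ counts the words with $j$ letters and total size $k$. Let $\alpha$ and $\beta$ be the numbers of occurrences of these two letters in a word. Call the word \emph{typical} if $\alpha\ge(\theta-\varepsilon)j$ and $\beta\le(\theta^2+\varepsilon)j$.

Choose $j$ letters independently, giving each letter of size $i$ probability $\theta^i$. Every word of total size $k$ then has probability $\theta^k$. The variables $\alpha$ and $\beta$ are binomial, with means $\theta j$ and $\theta^2j$. By Hoeffding's inequality \cite[Theorem 1]{H}, each of the two conditions fails with probability at most $e^{-2\varepsilon^2j}$. So at most $2\rho^ke^{-2\varepsilon^2\delta k}$ of the words counted by $\tau_{j,k}$ are not typical.

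Now sort all words into classes $(\alpha,\beta,w)$, where $w$ is the subword formed by the letters of size at least $3$. If $w$ has $c$ letters, the class has $(\alpha+\beta+c)!/(\alpha!\,\beta!\,c!)$ members. To a class of typical words counted by $\tau_{j,k}$, and to $d\in\{0,1,2\}$, assign the class $(\alpha-1-2d,\beta+d,w)$. It exists because $\alpha-4\ge(\theta-2\varepsilon)j>0$. Its words have $j-1-d$ letters and total size $k-1$. Its cardinality, divided by that of the original class, is
\[
\frac{(j-1-d)!}{j!}\cdot\frac{\alpha!}{(\alpha-1-2d)!}\cdot\frac{\beta!}{(\beta+d)!}
\ge\frac{(\alpha-4)^{2d+1}}{j^{d+1}(\beta+2)^d}\ge\frac{(\theta-2\varepsilon)^{2d+1}}{(\theta^2+2\varepsilon)^d}.
\]
As $j$ is fixed, the new class determines both $d$ and the original class. By \eqref{eps}, the number of typical words is therefore at most $\tau_{j-1,k-1}+\tau_{j-2,k-1}+\tau_{j-3,k-1}$.
\end{proof}

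\section{Exact formulas for the maximal dimension}\label{exact}

\subsection{Formula for $X(k)$}
We now combine Theorem \ref{poincare} with Proposition \ref{compare}.

\begin{theorem}\label{exactX}
For every prime $p$ and every $k\ge0$,
\[
X(k)=\max_{0\le j\le k}\Big(\tau_{j,k}+\sum_{i\ge j}\tau_{i,k-1}\Big)=\max_{0\le j\le k}\,[z^k]\,T^j\Big(1+\frac z{1-T}\Big).
\]
\end{theorem}

\begin{proof}
Put $P_j:=T^j+z\sum_{i\ge j}T^i$, and note that $[z^k]P_j=0$ for $j>k$.

\emph{Upper bound.} We have $E_{m,m+2n}=a(n)\preceq P_{\sigma(n)}$. In \eqref{odd}, put $j:=\sigma(n_R)$. The function $r\mapsto\sigma(n_r)$ is non-increasing, and it drops at every positive $r\in\cR(n)$. So the numbers $\sigma(n_r)$ with $r\in\cR(n)$ and $r\le R$ are distinct and at least $j$. If $\nu_R(n)=0$, then also $\sigma(n_{R+1})=j$. Proposition \ref{compare}(i) now gives $E_{m,m+2n+1}\preceq P_j$.

\emph{Lower bound.} Given $0\le j\le k$, put
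\begin{equation}\label{witness}
K:=k+2,\qquad n:=\sum_{i=1}^kp^{iK},\qquad R:=(k-j)K+1,
\end{equation}
and choose $m\ge1$ with $v_p(m+n)=R$. Then $\nu_R(n)=0$. The elements $r\le R$ of $\cR(n)$ are $0$ and the numbers $iK+1$ with $1\le i\le k-j$. The corresponding $n_r$ are sums of $k,k-1,\dots,j$ powers of $p$, and $n_{R+1}$ is a sum of $j$ powers of $p$. In each of these sums the exponents are at least $k$ and increase in steps of $K$. By \eqref{odd} and Proposition \ref{compare}(ii),
\[
E_{m,m+2n+1}\equiv z(T^k+\dots+T^j)+T^j\equiv P_j\bmod z^{k+1}.\qedhere
\]
\end{proof}

\subsection{Formula for $X_m(k)$}
When $m$ is fixed, the lowest $R$ digits of $n$ in \eqref{odd} are prescribed. This leads to the following definition.

\begin{definition}
For $m\ge1$, let $\cN_m$ be the set of least non-negative residues of $-m$ modulo $p^R$, for $R=0,1,2,\dots$. For $n\ge0$, put
\[
H(n):=1+z\sum_{r\in\cR(n)}a(n_r)\in\ZZ[z],
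\]
and let $H(n;x)$ be its value at $z=x$.
\end{definition}

\begin{theorem}\label{exactXm}
For every prime $p$ and all $m\ge1$ and $k\ge0$,
\[
X_m(k)=\max_{s\ge0,\ n\in\cN_m}[z^k]\,T^sH(n).
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $N\ge0$. We have $E_{m,m+2N}\preceq T^{\sigma(N)}H(0)$, and $0\in\cN_m$. Next, put $R:=v_p(m+N)$, write $N=p^Rn'+n$ with $0\le n<p^R$, and let $s:=\sigma(n')$. Then $n\in\cN_m$ and $\{r\in\cR(N):r\le R\}=\cR(n)$. For $r\le R$ we have $N_r=p^{R-r}n'+n_r$, so $a(N_r)\preceq T^sa(n_r)$ by Proposition \ref{compare}(i). If $\nu_R(N)=0$, then also $a(N_{R+1})\preceq T^s$. Thus \eqref{odd} gives $E_{m,m+2N+1}\preceq T^sH(n)$.

\emph{Lower bound.} Let $s\ge0$, $n\in\cN_m$ and $R:=v_p(m+n)$. The definition of $\cN_m$ implies $n<p^R$. Put $K:=R+k+1$ and $N:=n+\sum_{i=1}^sp^{iK}$. Then $v_p(m+N)=R$ and $\nu_R(N)=0$. Proposition \ref{compare}(ii) gives $a(N_r)\equiv T^sa(n_r)\bmod z^{k+1}$ for $0\le r\le R+1$. Since $n_{R+1}=0$, we conclude that $E_{m,m+2N+1}\equiv T^sH(n)\bmod z^{k+1}$.
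\end{proof}

For fixed $m$, all but a bounded number of the terms of $H(n)$ can be summed explicitly.

\begin{lemma}\label{Hlemma}
We have $H(p^R-1)=a(p^R)/z$ for all $R\ge0$. If $m\le p^q$ and $n\in\cN_m$, then
\begin{equation}\label{Hsplit}
H(n)=H^*(n)+z\sum_{r\in\cR(n),\ r\le q}a(n_r),
\end{equation}
where either $n<p^q$ and $H^*(n)=1$, or $n=p^R-m$ with $R>q$ and $H^*(n)=a(p^{R-q-1})/z$. In both cases $H^*(n)\preceq T/z$.
\end{lemma}

\begin{proof}
Let $i\ge1$. A partition of $p^i$ which contains the part $1$ contains it at least twice, so deleting one copy divides its weight by $z^2$. Hence $a(p^i)=a(p^{i-1})+z^2a(p^i-1)$. As $a(1)=z+z^2$, this yields
\begin{equation}\label{telescope}
1+z\sum_{i=0}^Ra(p^i-1)=a(p^R)/z,
\end{equation}
which is the first claim. If $n<p^q$, then $\cR(n)$ has no element larger than $q$. Every other $n\in\cN_m$ equals $p^R-m$ with $R>q$. The elements $r>q$ of $\cR(n)$ are then $q+1,\dots,R$, and $n_r=p^{R-r}-1$ for these. Now apply \eqref{telescope} with $R-q-1$ in place of $R$.
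\end{proof}

\begin{cor}\label{X1}
For all $k\ge0$ and $m\ge1$,
\[
X_1(k)=\max_j\tau_{j,k+1}\qquad\text{and}\qquad X_1(k)\le X_m(k)\le(\lceil\log_pm\rceil+2)\,X_1(k).
\]
\end{cor}

\begin{proof}
The polynomials $a(p^R)/z$ increase coefficientwise to $T/z$, and $\cN_1=\{p^R-1:R\ge0\}$. So Theorem \ref{exactXm} and Lemma \ref{Hlemma} give both the formula and the lower bound. For the upper bound, take $q=\lceil\log_pm\rceil$. Then \eqref{Hsplit} has at most $q+2$ terms. Each of them is $\preceq T^j/z$ for some $j\ge1$, because $za(n_r)\preceq T^{\sigma(n_r)+2}/z$.
\end{proof}

\section{Growth of the maximal dimension}\label{growth}

\subsection{Growth of $X(k)$}
The following theorem is the sharp form of the upper bound in \eqref{old}.

\begin{theorem}\label{asX}
For every prime $p$ and every $k\ge0$ we have $X(k)\le\rho^k$. Moreover, there is an $\eta\in(0,\rho)$ such that
\[
X(k)=\frac{\rho^k}{T'(\theta)}+O(\eta^k).
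\]
\end{theorem}

\begin{proof}
Since $z\preceq T$, we have $\tau_{i,k-1}\le\tau_{i+1,k}$. Theorem \ref{exactX} and Lemma \ref{renewal} therefore give $X(k)\le U_k\le\rho^k$. We can also write Theorem \ref{exactX} as
\[
X(k)=U_{k-1}+\max_{0\le j\le k}\Big(\tau_{j,k}-\sum_{0\le i<j}\tau_{i,k-1}\Big).
\]
The maximum is non-negative, as $j=0$ shows, and it is $O(\eta^k)$ by Lemma \ref{shift}. It remains to apply Lemma \ref{renewal} and to note that $\rho\mu=T'(\theta)$.
\end{proof}

\subsection{Growth of $X_m(k)$}
Fixing the first module leaves the exponential rate unchanged, but costs a factor of order $\sqrt k$.

\begin{theorem}\label{asXm}
Let $m\ge1$ and $\gamma_m:=\sup_{n\in\cN_m}H(n;\theta)$. Then
\[
X_m(k)\sim\gamma_m\sqrt{\frac{\mu}{2\pi\varsigma^2}}\;\frac{\rho^k}{\sqrt k}\qquad\text{as }k\to\infty .
\]
Here $\gamma_1=\rho$, and $\rho\le\gamma_m\le\rho+(\lceil\log_pm\rceil+1)/\rho$ for all $m$.
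\end{theorem}

\begin{proof}
Put $q:=\lceil\log_pm\rceil$. We have $a(n;\theta)\le T(\theta)^{\sigma(n)}=1$ for all $n$, and $a(p^R;\theta)\to1$ as $R\to\infty$. The statements about $\gamma_m$ thus follow from Lemma \ref{Hlemma}.

We next show that $B:=\sup_{n\in\cN_m}H(n;\zeta)$ is finite. It suffices to consider $n=p^R-m$ with $R>q$. Since $z^2\omega(e)\preceq\omega(e+1)$ for all $e\ge0$, adjoining a part $1$ shows that $z^2a(x)\preceq a(x+1)$ for all $x\ge0$. For $r\le q$ we have $n_r=p^{R-r}-\lceil m/p^r\rceil$, and so $a(n_r;\zeta)\le\zeta^{-2m}T(\zeta)$. By \eqref{Hsplit}, $B$ is indeed finite.

Put $h_i(n):=[z^i]H(n)$, so that $0\le h_i(n)\le B\zeta^{-i}$. By \eqref{prob},
\begin{equation}\label{convolution}
\rho^{-k}[z^k]\,T^sH(n)=\sum_{i\ge0}h_i(n)\theta^i\,\PP(S_s=k-i).
\end{equation}
The terms with $i>\sqrt k$ contribute $O(B(\theta/\zeta)^{\sqrt k})$. By Lemma \ref{local}(ii), the others contribute at most $\gamma_m(\Lambda+o(1))/\sqrt k$. Both estimates are uniform in $s$ and in $n\in\cN_m$. Theorem \ref{exactXm} therefore gives
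\[
\limsup_{k\to\infty}\sqrt k\,\rho^{-k}X_m(k)\le\gamma_m\Lambda .
\]
Conversely, fix $n\in\cN_m$ and take $s=\lfloor k/\mu\rfloor$. As $H(n)$ is a polynomial, Lemma \ref{local}(i) shows that \eqref{convolution} is asymptotic to $H(n;\theta)\Lambda/\sqrt k$. Taking the supremum over $n$ gives the matching bound for the lower limit.
\end{proof}

\begin{remark}
The constants $\gamma_m$ are unbounded. Indeed, let $n=\sum_{i=1}^sp^{iK}$. As $K\to\infty$, the polynomial $H(n)$ tends coefficientwise to $1+z(1+T+\dots+T^s)$, whose value at $\theta$ is $1+(s+1)\theta$. Every such $n$ lies in some $\cN_m$.
\end{remark}

\subsection{Remarks on Fibonacci bounds}
Since $\rho>\varphi$, Theorem \ref{asXm} has the following consequence, which disproves \cite[Conjecture 3.6]{BCNP}.

\begin{cor}\label{fib}
For every prime $p$ and every $m\ge1$, the ratio $X_m(k)/F_{k+1}$ tends to infinity with $k$.
\end{cor}

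For $p=3$ there is a small counterexample to the conjecture. Here $T\succeq z+z^2+z^5+z^6$, and the choice $j=3$ in Theorem \ref{exactX} gives
\[
X(9)\ge\tau_{3,9}+\sum_{i=3}^8\tau_{i,8}\ge9+(9+5+10+15+7+1)=56>55=F_{10}.
\]

\begin{remark}\label{gap}
Corollary \ref{fib} also contradicts \cite[Theorem 3.1]{BCNP}, which states that $X_1(k)\le F_{k+1}$ for $p\ge5$. In the notation of that paper, the proof takes the last pair $(a_i,b_{i+1})$ with $a_i\ge1$ and $b_{i+1}=0$, replaces it by $(a_i-1,1)$, and asserts that this map is injective. However, $(a_1,a_2,b_2,b_3)=(1,0,0,1)$ and $(0,1,1,0)$ both have image $(0,0,1,1)$. Appending further pairs $(0,1)$ produces such a collision in every higher degree.

The contradiction does not depend on Proposition \ref{BLMformula}. For odd $p$, \cite[Theorem 4.2]{LNZ} says that $H^k(SL_2,\Delta)$ has dimension $[z^{k+1}]a(n)$ when $\Delta$ has highest weight $2pn-2$. Proposition \ref{compare}(ii) then gives $X_1(k)\ge\max_j\tau_{j,k+1}$ directly.
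\end{remark}

\section{Calculating the maximal dimension}\label{calc}

To evaluate our formulas, one needs a convenient expression for $T=(z+z^2)(1+G)$. We obtain one by the method used for the unweighted count in \cite{FP,ElHP}.

\begin{proposition}\label{closed}
Put $y_i:=z^{2(p^i-1)}$ and $\Pi_j:=(-1)^j\prod_{i=1}^j\frac{z^{-1}+y_i}{1-y_i}$. Then
\[
G=\frac{\sum_{j\ge0}\Pi_j\,y_{j+1}}{1-\kappa\sum_{j\ge0}\Pi_j\,y_{j+1}/(1-y_{j+1})}.
\]
\end{proposition}

\begin{proof}
In the notation of \eqref{TG}, let $\Phi(x):=\sum_b\kappa^{d(b)}y^{b_1+\dots+b_{h-1}}x^{b_h}$, so that $G=\Phi(y)$. Each sequence other than $(1)$ arises from a unique shorter sequence $b$ by appending an entry between $1$ and $pb_h$. This increases $d(b)$ by one unless the entry is $pb_h$. Summing over the new entry, we get
\[
\Phi(x)=x+\frac{\kappa x}{1-x}\,G-\frac{z^{-1}+x}{1-x}\,\Phi(yx^p).
\]
Iterate this identity, starting from $x=y=y_1$ and using $yy_i^p=y_{i+1}$. After $j$ steps the remainder is $\Pi_j\Phi(y_{j+1})$. It is divisible by $z^{-j}y_{j+1}$, and so tends to $0$ in $\ZZ[[z]]$. Solving for $G$ gives the claim.
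\end{proof}

This yields the following procedure for given $p$ and $k$.
\begin{itemize}
\item Expand $T$ modulo $z^{k+1}$ by means of Proposition \ref{closed}.
\item Compute $T^2,\dots,T^k$ modulo $z^{k+1}$, and read off $X(k)$ from Theorem \ref{exactX}.
\item Insert a maximising $j$ into \eqref{witness} to obtain a pair $(m,\ell)$ at which $X(k)$ is attained.
\end{itemize}
The first values of $X(k)$ are listed below. Those with $k\le3$ agree with the bounds in \cite{E,CE,LNZ}.
\[
\begin{array}{c|ccccccccccc}
k&0&1&2&3&4&5&6&7&8&9&10\\\hline
p=2&1&1&2&3&6&13&28&60&131&288&647\\
p=3&1&1&2&3&4&7&11&19&33&56&100\\
p\ge5&1&1&2&3&4&7&11&16&27&43&65
\end{array}
\]
Both series in Proposition \ref{closed} converge very rapidly for $0<z<1$. They give the following approximations to the constants in Theorem \ref{asX}. None of the proofs relies on these approximations.
\[
\begin{array}{c|cccc}
p&2&3&5&7\\\hline
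\rho_p&2.2811&1.7828&1.6414&1.6216\\
1/T'(\theta)&0.138&0.272&0.395&0.435
\end{array}
\]

\end{document}
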